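\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\rp}{\mathbb RP}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Extending maps to the projective plane by rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of the theorem of Dydak and Levin that $\rp^2$
is an absolute extensor of every compactum of dimension at most three whose
mod~$2$ cohomological dimension is at most one. The proof uses the
homeomorphism $\rp^3\cong SO(3)$ to show that if $\rp^3$ is an absolute
extensor of an arbitrary topological space, then so is $\rp^2$
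(see Theorems~\ref{main} and~\ref{general}).
\end{abstract}

\maketitle

\section{Introduction}

A space $K$ is an \emph{absolute extensor} of a space $X$, in symbols
$K\in AE(X)$, if each map into $K$ defined on a closed subset of $X$ is the
restriction of a map $X\to K$. For metrizable $X$ this relation describes
both covering and cohomological dimension: $\dim X\le n$ amounts to
$S^n\in AE(X)$, and $\dim_G X\le n$ amounts to $K(G,n)\in AE(X)$
(see \cite{Dr2,DL3}). In particular, $\dim_{\Z_2}X\le 1$ means that
$\rp^\infty\in AE(X)$.

Absolute extensors are related to integral homology by a theorem of
Dranishnikov \cite{Dr1}.

\begin{theorem}\label{dran}
Let $X$ be a compactum and $K$ a CW complex. If $K\in AE(X)$, then
$\dim_{H_n(K)}X\le n$ for all $n>0$. The converse holds when $X$ is
finite-dimensional and $K$ is simply connected.
\end{theorem}

So $\rp^2\in AE(X)$ forces $\dim_{\Z_2}X\le 1$. The reverse implication
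is outside the scope of Theorem~\ref{dran}, because $\rp^2$ is not simply
connected, and Dranishnikov asked whether it holds for finite-dimensional
compacta \cite{Dr2}. Dydak and Levin settled the first nontrivial case by
proving the following for compacta \cite[Theorem~1.5]{DL1}.

\begin{theorem}\label{main}
If $X$ is a metrizable space with $\dim X\le 3$ and $\dim_{\Z_2}X\le 1$,
then $\rp^2\in AE(X)$.
\end{theorem}

They later treated all finite-dimensional metrizable spaces \cite{DL2}, and
then all Moore spaces $M(\Z_m,1)$ \cite{DL3}, where they also report an
independent proof of the three-dimensional case by Nag\'orko. The arguments
of \cite{DL1,DL2,DL3} perform surgeries on projective or lens spaces and
extend maps over the resulting complexes by computing degrees or homology
classes.

Our aim is a proof of Theorem~\ref{main} that needs no homotopy or homology
theory. Theorem~\ref{dran} is not used in it. A routine argument
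(Proposition~\ref{skeleton}) shows that the hypotheses of
Theorem~\ref{main} give $\rp^3\in AE(X)$, and the rest holds for all spaces.

\begin{theorem}\label{general}
Let $X$ be any topological space. If $\rp^3\in AE(X)$, then
$\rp^2\in AE(X)$.
\end{theorem}

For finite-dimensional compacta this is \cite[Theorem~1.6]{DL1}. The
statement above also answers \cite[Question~1.8]{DL1}, which asks whether
finite-dimensionality can be dropped.

The plan of the proof is due to Dydak and Levin: first extend maps that take
values in a projective line, and then reduce the general case to that one by
rotating about an axis (see \cite[Section~3]{DL1} and
\cite[Section~3]{DL2}). The new point concerns the first step, which is the
hard one in those papers. We use $\rp^3$ twice, once as a space containing
$\rp^2$ and once as the group $SO(3)$ acting on $\rp^2$. The resulting
Lemma~\ref{line} replaces the second modification of $\rp^3$ in \cite{DL1},
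with its degree computation and its compression into a skeleton, as well as
the double surgery of \cite{DL2}. (The group structure of $\rp^3$ does occur
in \cite[Section~4]{DL2}, but for a different purpose.) For the second step
we use one explicit retraction, Proposition~\ref{retraction}, in the role of
the first modification of \cite{DL1}.

We do not reprove the higher-dimensional results of \cite{DL2,DL3}, and this
leaves a question about the method.

\begin{question}
Is there an equally elementary proof that $\rp^n\in AE(X)$ implies
$\rp^2\in AE(X)$ when $4\le n<\infty$?
\end{question}

\section{Preliminaries}

If $K\in AE(X)$ and $Y$ is closed in $X$, then $K\in AE(Y)$, since closed
subsets of $Y$ are closed in $X$. This will be used without comment.

\subsection*{Passing from $\rp^\infty$ to $\rp^3$}

The next fact is standard (compare \cite[Proposition~1.1]{DL1}). We include
a proof.

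\begin{proposition}\label{skeleton}
If $X$ is metrizable and both $S^3$ and $\rp^\infty$ are absolute extensors
of $X$, then so is $\rp^3$.
\end{proposition}

\begin{proof}
Let $A\subset X$ be closed. Extend a given $f\colon A\to\rp^3$ to
$g\colon X\to\rp^\infty$, and form the double cover
$\widetilde X=\{(x,v)\in X\times S^\infty : [v]=g(x)\}$ of $X$. Over $A$ we
have the odd map $(x,v)\mapsto v$ into $S^3$. It suffices to extend it to an
odd map $\widetilde X\to S^3$, as this descends to an extension
$X\to\rp^3$ of $f$.

Take a well-ordered, locally finite cover of $X$ by closed sets $X_\alpha$
over which $\widetilde X$ is trivial (a finite cover if $X$ is compact).
Suppose the odd map is already defined over the closed set
$A\cup\bigcup_{\beta<\alpha}X_\beta$. Extend it to one sheet over $X_\alpha$
using $S^3\in AE(X_\alpha)$, and to the other sheet by oddness. Local
finiteness ensures continuity at every stage.
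\end{proof}

\subsection*{Coordinates and rotations}

We write $[v:w]$ for the \emph{real} line spanned by a nonzero vector
$(v,w)\in\C\times\C=\R^4$. Thus a point of $\rp^3$ has the form $[z:w]$ with
$|z|^2+|w|^2=1$, and this pair $(z,w)$ is unique up to sign. We identify
$\R^3$ with $\C\times\R$, so that $\rp^2$ consists of the points with $w$
real. A \emph{projective line} in $\rp^2$ is the set of lines lying in a
plane through the origin of $\R^3$.

The group $SO(3)$ acts on $\rp^2$, and it can move any projective line onto
any other. For a complex number $u$ of modulus one, $\rho(u)\in SO(3)$
denotes the rotation $(z,t)\mapsto(uz,t)$ of $\C\times\R$. Recall that
$SO(3)$ is homeomorphic to $\rp^3$.

\subsection*{A retraction onto $\rp^2$}

\begin{proposition}\label{retraction}
There exist closed sets $N$ and $T$ with $N\cup T=\rp^3$ and
$\rp^2\subset N$, a retraction $r\colon N\to\rp^2$, and a map
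$\sigma\colon T\to SO(3)$ such that the points $\sigma(p)^{-1}r(p)$,
$p\in N\cap T$, all lie on one projective line.
\end{proposition}

\begin{proof}
With $|z|^2+|w|^2=1$, define $q\colon\rp^3\to\C$ by $q[z:w]=|z|^2+w^2$, and
put
\[
N=\{|q|\ge 1/2\},\qquad T=\{|q|\le 1/2\}.
\]
For $[z:w]\in N$ choose $c\in\C$ with $c^2q[z:w]=1$ and set
\[
r[z:w]=[\,\re(c)\,z:\re(cw)\,].
\]
The vector on the right is nonzero: taking real parts in
$(c|z|)^2+(cw)^2=1$ gives
\[
(\re c)^2|z|^2+(\re(cw))^2=1+(\im c)^2|z|^2+(\im(cw))^2\ge 1.
\]
Changing the sign of $c$ or of $(z,w)$ only changes the sign of this vector,
and both signs can locally be chosen continuously. Hence $r$ is a
well-defined map into $\rp^2$. If $w$ is real, then $q=1$ and $c=\pm1$, so
$\rp^2\subset N$ and $r$ is a retraction.

If $z=0$ or $\im w=0$, then $|q|=1$. So on $T$ we have $z\ne0$, and we can
fix the sign of $(z,w)$ continuously by requiring $\im w>0$. With this choice
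put $\sigma[z:w]=\rho(z/|z|)$. For $p=[z:w]\in N\cap T$ we get
\[
\sigma(p)^{-1}r(p)=[\,\re(c)\,|z|:\re(cw)\,],
\]
which lies in the projective line given by the plane
$\R\times\R\subset\C\times\R$.
\end{proof}

The formula for $r$ is borrowed from optics, where it gives the major axis of
the polarization ellipse of a complex vector (see \cite{Be}). Here the vector
is $(\re z,\im z,w)\in\C^3$, and $T$ is a solid torus around the curve $q=0$
on which the ellipse is a circle. The same picture is familiar in nematic
liquid crystals, as a point defect opening into a ring \cite{ACMK}. These
interpretations play no part in the proof.

\section{Proof of Theorems \ref{main} and \ref{general}}

\begin{lemma}\label{line}
Suppose $\rp^3\in AE(X)$ and $A$ is closed in $X$. Every map
$f\colon A\to\rp^2$ whose image lies in a projective line extends to a map
$X\to\rp^2$.
\end{lemma}

\begin{proof}
After a rotation we may assume that the projective line is
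$\{[z:0]: z\neq 0\}$. Extend $f$ to a map $x\mapsto[z:w]$ from $X$ to
$\rp^3$, and split $X$ into the closed sets
\[
X_+=\{|z|\ge|w|\}\supset A,\qquad X_-=\{|z|\le|w|\}.
\]
On $X_+\cap X_-$ the ratio $z/w$ has modulus one and does not depend on the
sign of $(z,w)$, so it defines a map $\rho(z/w)$ into $SO(3)$. Since
$SO(3)\cong\rp^3$, this map extends to $U\colon X_-\to SO(3)$. Define
\[
F=[z:0]\ \text{ on } X_+,\qquad F=U\cdot[w:0]\ \text{ on } X_-.
\]
Both expressions make sense, because $z\neq0$ on $X_+$ and $w\ne0$ on $X_-$.
They agree on $X_+\cap X_-$, where $\rho(z/w)[w:0]=[z:0]$. Thus
$F\colon X\to\rp^2$ is continuous, and $F=f$ on $A$, where $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $f\colon A\to\rp^2$ be a map on a closed subset of $X$, and extend it to
$g\colon X\to\rp^3$. Take $N$, $T$, $r$, $\sigma$ from
Proposition~\ref{retraction}. The map
\[
x\mapsto\sigma(g(x))^{-1}r(g(x)),\qquad x\in g^{-1}(N\cap T),
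\]
takes values in a projective line. By Lemma~\ref{line} it extends to a map
$h\colon g^{-1}(T)\to\rp^2$. Define
\[
F(x)=r(g(x))\ \text{ on } g^{-1}(N),\qquad
F(x)=\sigma(g(x))\,h(x)\ \text{ on } g^{-1}(T).
\]
The two closed sets cover $X$ and the formulas agree on their intersection,
so $F\colon X\to\rp^2$ is continuous. It extends $f$, because
$g(A)\subset\rp^2\subset N$ and $r$ fixes $\rp^2$ pointwise.
\end{proof}

The hypotheses of Theorem~\ref{main} say that $S^3$ and $\rp^\infty$ are
absolute extensors of $X$. Proposition~\ref{skeleton} then gives
$\rp^3\in AE(X)$, and Theorem~\ref{general} gives $\rp^2\in AE(X)$. This
proves Theorem~\ref{main}.\qed

\end{document}
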